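\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tp}{\mathrm{top}}

\begin{document}
\title[Flat extensions and minimal measures]{Flat Extensions and Minimal Representing Measures in the Binary Moment Problem of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta\equiv\beta^{(2n)}$ be a rational moment sequence in two variables, with moment matrix $\M(n)$. A representing measure has at least $\rank\M(n)$ atoms, and this bound is attained exactly when $\M(n)$ has a flat extension. We solve the flat extension problem in all degrees: one algorithm decides in polynomial time whether a flat extension exists, and constructs one if it does. The same holds for measures with at most $\rank\M(n)+k$ atoms, for each fixed $k$. In contrast, the minimum number of atoms is NP-hard to compute, even with an additive error of $n^{2-\varepsilon}$ and even when $\M(n)$ is nonsingular. We also prove that the Waring rank of ternary forms is NP-hard to compute.
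\end{abstract}

\maketitle

\section{Introduction}

In this paper we show, for binary moment problems of arbitrary degree, that representing measures with the number of atoms predicted by the moment matrix can be found efficiently, while minimal measures in general cannot (unless P $=$ NP). There are three steps:

\medskip
\noindent (i) we show that, after one rank reduction, flatness forces a system of equations each of which involves only two unknowns;

\medskip
\noindent (ii) we recover every solution of that system from a number of parameters that does not depend on the degree; and

\medskip
\noindent (iii) we encode \textsc{Subset Sum} in the minimal measures of a nonsingular moment matrix.

\medskip
We first fix notation. Let $\PP_j$ denote the real polynomials in $x,y$ of degree at most $j$. A sequence $\beta\equiv\beta^{(2n)}=(\beta_{ij})_{i+j\le 2n}$, with $n\ge1$ and $\beta_{00}>0$, defines the \textit{Riesz functional} $L(x^iy^j):=\beta_{ij}$ on $\PP_{2n}$. The \textit{moment matrix} $\M(n)$ is the matrix of the form $\langle p,q\rangle:=L(pq)$ on $\PP_n$. A \textit{representing measure} is a positive measure $\mu$ on $\R^2$ with $L(p)=\int p\,d\mu$ on $\PP_{2n}$. We write $N(\beta)$ for the least number of atoms of such a measure. Always $N(\beta)\ge\rank\M(n)$, and we call $\mu$ \textit{flat} if it has exactly $\rank\M(n)$ atoms. By the theorem of Curto and Fialkow \cite{CF96}, a flat measure exists if and only if $\M(n)\ge0$ and $\M(n)$ extends to a moment matrix $\M(n+1)$ of the same rank.

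In one variable, every solvable problem of even degree has a flat measure \cite{CF91}. In two variables, our starting point is the following result.

\begin{theorem}[Curto and Yoo \cite{CY}]
Every positive definite $\M(2)$ has a flat extension, and hence a representing measure with six atoms.
\end{theorem}

Its proof subtracts a point mass so as to make $\M(2)$ singular, and then applies the solution of the moment problem on conics. In higher degree flat extensions need not exist. The worst case of $N(\beta)$ is of order $n^2$ and exceeds the size of $\M(n)$ by a constant factor; see \cite{dDK,RS} for bounds. Explicit tests for flatness are known in special cases, including finite varieties \cite{CFM}, conics \cite{CF05}, the curve $y=x^3$ \cite{Fia}, and cubics in Weierstrass form \cite{BZ}.

In general, flatness is a system of quadratic equations in the $2n+2$ unknown moments of degree $2n+1$. It expresses that two symmetric matrices commute \cite{Xu,DST}. The extension algorithm of \cite{BCMT} passes such systems to a general solver, for which the known bounds are exponential in $n$. For generic tensors in certain ranges of rank the equations can be solved efficiently \cite{SLK}. To our knowledge, no polynomial-time method was known that covers all binary data, and no hardness result was known in a fixed number of variables. For an unbounded number of variables, Waring rank is NP-hard by a theorem of Shitov \cite{Shi}.

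\section{Statement of the Main Results}

The input $\beta$ is a list of rational numbers, and time is measured in bit operations. The degree $2n$ is part of the input.

\begin{theorem}\label{A}
Fix an integer $k\ge0$. There is a polynomial-time algorithm that decides whether $\beta^{(2n)}$ has a representing measure with at most $\rank\M(n)+k$ atoms, and constructs one if it exists. In particular, the flat extension problem in two variables is solvable in polynomial time, for singular and nonsingular $\M(n)$ alike.
\end{theorem}

The output consists of at most $k+1$ weighted points and two commuting matrices, all with real algebraic entries. The remaining atoms are the joint eigenvalues of the matrices. The theorem does not decide the existence of a measure with an unrestricted number of atoms. The next result shows that the restriction on $k$ cannot be removed unless P $=$ NP.

\begin{theorem}\label{B}
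For each $\varepsilon>0$, it is NP-hard to compute $N(\beta^{(2n)})$ to within an additive error of $n^{2-\varepsilon}$. This holds even if $\M(n)$ is positive definite and $\beta$ is an interior point of the cone of sequences that have a representing measure.
\end{theorem}

The exponent $2$ is optimal, since $N(\beta)\le\dim\PP_{2n}=O(n^2)$. Allowing complex weights and atoms in $\C P^2$ leads to the \textit{Waring rank} of a ternary form, the least number of powers of complex linear forms of which it is a sum.

\begin{theorem}\label{C}
It is NP-hard to compute the Waring rank of a ternary form, given the list of all its rational coefficients.
\end{theorem}

\section{New Tools}

Suppose that $\M(n)\ge0$. Let $I\subseteq\PP_n$ be its kernel, and let $H:=\PP_n/I$, with the inner product $\langle\cdot,\cdot\rangle$. We extend the inner product bilinearly to $H_\C$. The following criterion is standard.

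\begin{lemma}\label{comm}
$\beta$ has a flat measure if and only if there are commuting self-adjoint operators $X,Y$ on $H$ with $Xp=xp$ and $Yp=yp$ for all $p\in\PP_{n-1}$.
\end{lemma}

\begin{proof}
If $\mu$ is flat, then $H=L^2(\mu)$, and we take multiplication by $x$ and $y$. Conversely, $p(X,Y)1=p$ for $p\in\PP_n$. So $1$ is a cyclic vector, its joint spectral measure $\mu$ has $\dim H$ atoms, and $\int pq\,d\mu=L(pq)$ for $p,q\in\PP_n$.
\end{proof}

We shall need projective changes of coordinates. Regard $\PP_j$ as the space of forms of degree $j$ in $x_0,x_1,x_2$. Three real numbers $a,b,a'$ define a \textit{chart}, with coordinates
\[
x=(x_1+a'x_2)/\ell,\qquad y=x_2/\ell,\qquad\text{where }\ell:=x_0+ax_1+bx_2 .
\]
The functional $L$ and the space $H$, being defined on forms, are unchanged. If $\ell$ vanishes at no atom of a flat measure, then multiplying the weights by $\ell^{2n}$ gives a flat measure in the new chart. For a form $p$, let $p^{\tp}(s)$ be its value at the point where $\ell=0$, $x_1+a'x_2=1$ and $x_2=s$.

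\begin{proposition}\label{pairs}
Let $\M(n)$ be singular, with a flat measure $\mu$. Let the form $g$, of degree $c\ge0$, be the greatest common divisor of $I$. In a generic chart the following statements hold.
\begin{enumerate}
\item $g^{\tp}$ has $c$ distinct roots $s_1,\dots,s_c$.
\item If $L_0$ is any extension of $L$ to $\PP_{2n+1}$ that annihilates $I\cdot\PP_{n+1}$, then there are $t_1,\dots,t_c\in\C$ with
\[
\int p\,d\mu=L_0(p)+\sum_i t_i\,p^{\tp}(s_i)\qquad(p\in\PP_{2n+1}).
\]
\item Define $X_0,Y_0$ on $H$ by $\langle X_0p,q\rangle=L_0(xpq)$ and $\langle Y_0p,q\rangle=L_0(ypq)$. Define $e_i\in H_\C$ by $\langle e_i,p\rangle=p^{\tp}(s_i)$, and choose $f_j\in H_\C$ with $\langle e_i,f_j\rangle=\delta_{ij}$. Put
\begin{gather*}
A_{ij}:=\langle (Y_0-s_iX_0)e_i,f_j\rangle,\qquad B_{ij}:=\langle [X_0,Y_0]f_j,f_i\rangle,\\
\Omega_{ij}:=(s_j-s_i)\langle e_i,e_j\rangle .
\end{gather*}
Then $\Omega_{ij}\ne0$ for all $i\ne j$, and
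\begin{equation}\label{pair}
\Omega_{ij}\,t_it_j+A_{ij}\,t_i-A_{ji}\,t_j+B_{ij}=0\qquad(1\le i,j\le c).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The space $I$ consists of all forms of degree $n$ that vanish on $\operatorname{supp}\mu$. We claim that every irreducible complex factor $h$ of $g$ is simple, and is real up to a scalar. If not, $g/h$ vanishes at every real zero of $h$. Then $(q/h)h'\in I_\C$ for every $q\in I$ and every form $h'$ of the same degree as $h$. Taking $q$ with the least power of $h$, and $h'$ prime to $h$, contradicts the definition of $g$.

Consequently a generic real line $\ell=0$ meets the curve $\{g=0\}$ in $c$ distinct points. It also avoids $\operatorname{supp}\mu$ and the finitely many common zeros of $I/g$. For generic $a'$ this gives (1).

The difference $\int p\,d\mu-L_0(p)$ depends only on $p^{\tp}$, and it vanishes on $I\cdot\PP_{n+1}$. The restrictions of $I/g$ to the line $\ell=0$ are binary forms of degree $n-c$ without a common zero. Two coprime binary forms of degree $j$ generate all forms of degree at least $2j-1$. Hence the difference vanishes whenever $g^{\tp}$ divides $p^{\tp}$, which proves (2).

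For a point $P$ of the curve, evaluation at (a representative of) $P$ is given by a vector $e_P\ne0$ of $H_\C$. Let $C',C''$ be components of the curve, possibly equal, and let $E',E''$ be the spans of the corresponding vectors $e_P$. These spans are invariant under conjugation, and $E'\cap E''\neq0$ because $C'$ meets $C''$. So $E'\cap E''$ contains a real vector $v\neq 0$, and $\langle v,v\rangle>0$. Thus $\langle e_P,e_Q\rangle$ does not vanish identically on $C'\times C''$. The pairs $(P,Q)$ at which it vanishes form a set of dimension at most one, and a generic line contains no such pair with $P\ne Q$. Therefore $\Omega_{ij}\ne0$ for $i\ne j$.

The $e_i$ are independent because $c\le n$, so the $f_j$ exist. By (2), the multiplication operators of $\mu$ satisfy $Xf_i=X_0f_i+t_ie_i$ and $Yf_i=Y_0f_i+t_is_ie_i$. Expanding $\langle Yf_j,Xf_i\rangle-\langle Xf_j,Yf_i\rangle=0$ gives \eqref{pair}.
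\end{proof}

This is where two variables matter: a form splits into linear factors on the line at infinity, and so each equation in \eqref{pair} involves only two unknowns. Such systems can be solved by propagation, as in $2$-SAT \cite{APT} and its quantum analogue \cite{Bra}. We need a version that is uniform in auxiliary parameters. For this we use the classical correspondence between Riccati equations and invariant subspaces. (Isotropic subspaces also appear in the description of power sums in \cite{RaS}.)

Put $S:=\operatorname{diag}(s_i)$ and $T:=\operatorname{diag}(t_i)$. On $\C^c\oplus\C^c$ define
\[
\mathbf S:=\begin{pmatrix}S&0\\0&S^{\mathsf T}\end{pmatrix},\qquad
\mathbf H:=\begin{pmatrix}A&\Omega\\-B&A^{\mathsf T}\end{pmatrix}.
\]
Let $\mathcal G(V)$ be the smallest subspace that contains $V$ and is invariant under $\mathbf S$ and $\mathbf H$. Let $\epsilon_j$ be the standard basis of $\C^c$, and let $E_j$ be the plane spanned by $(\epsilon_j,0)$ and $(0,\epsilon_j)$. Finally, let $v_j:=(\epsilon_j,t_j\epsilon_j)$, and let $\Lambda_T:=\operatorname{span}\{v_j\}$ be the graph of $T$.

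\begin{lemma}\label{prop}
If $c\ge1$, there is an index $i$ such that $T$ is the only diagonal matrix $T'$ with
$\mathcal G(v_i)\subseteq\Lambda_{T'}\subseteq\mathcal G(E_i)$.
\end{lemma}

\begin{proof}
Equation \eqref{pair} reads $B+TA-A^{\mathsf T}T+T\Omega T=0$. With $K:=A+\Omega T$, it says that $\mathbf H(u,Tu)=(Ku,TKu)$. So $\Lambda_T$ is invariant. Identify the quotient by $\Lambda_T$ with $\C^c$ through $(u,u')\mapsto u'-Tu$. Since $\Omega$ is skew, $\mathbf H$ acts on the quotient as $A^{\mathsf T}-T\Omega=K^{\mathsf T}$. Since the $s_j$ are distinct, every $\mathbf S$-invariant subspace is the sum of its intersections with the $E_j$.

Draw an arrow $j\to l$ whenever $K_{lj}\ne0$. Choose a strongly connected component $D$ that no arrow enters from outside, and take $i\in D$. Then $\mathcal G(v_i)$ is spanned by the $v_j$ with $j$ reachable from $i$. It lies in $\Lambda_T$ and contains $v_j$ for all $j\in D$.

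By the choice of $D$, the span of $\{\epsilon_j:j\in D\}$ is invariant under $K^{\mathsf T}$. Hence $\Lambda_T+\sum_{j\in D}E_j$ is invariant, and it contains $\mathcal G(E_i)$. For $j\notin D$, the intersection $\mathcal G(E_i)\cap E_j$ is therefore contained in $\C v_j$. It is nonzero because $\Omega_{ji}\ne0$, so it equals $\C v_j$.

It follows that $T$ satisfies both inclusions. The first inclusion forces $t'_j=t_j$ for $j\in D$, and the second forces it for $j\notin D$.
\end{proof}

The last tool handles parameters. A \textit{recipe} is a fixed finite sequence of the following operations on matrices: sums, products, Kronecker products, rearrangements of entries, and Moore--Penrose inverses. Solving a consistent linear system is such an operation. Complex matrices are treated through their real and imaginary parts.

\begin{lemma}\label{recipe}
Fix a recipe and a number $\kappa$ of real parameters $\xi=(\xi_1,\dots,\xi_\kappa)$. Given input matrices over $\Q[\xi]$ in dense form, one can compute in polynomial time a list of matrices over $\Q(\xi)$ with the following property. At every $\xi\in\R^\kappa$, some member of the list is defined and equals the output of the recipe.
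\end{lemma}

\begin{proof}
Suppose $W$ has rank $j\ge1$, and write $\det(z-WW^{\mathsf T})=z^l+a_1z^{l-1}+\cdots+a_l$. Then $a_j\ne0$, and Decell's formula \cite{Dec} gives
\[
W^+=-a_j^{-1}W^{\mathsf T}\big((WW^{\mathsf T})^{j-1}+a_1(WW^{\mathsf T})^{j-2}+\cdots+a_{j-1}\big).
\]
List the results for all choices of rank at each of the boundedly many inversions, keeping one common denominator for each matrix. Each operation increases degrees and bit lengths polynomially. In a fixed number of variables, the required products and characteristic polynomials are computable in polynomial time.
\end{proof}

\section{Proof of Theorem \ref{A}}

We may assume that $\M(n)\ge0$. Put $r:=\rank\M(n)$, and suppose that a representing measure with at most $r+k$ atoms exists. We show that a recipe produces it from boundedly many parameters.

\medskip
\noindent\textit{Step 1: Rank reduction.} Choose $r$ atoms whose evaluations on $\PP_n$ are independent, and subtract the other atoms from $L$. Their positions and weights are $3k$ parameters (zero weights are allowed). What remains has a flat measure, and its moment matrix $\M'$ has the same kernel as $\M(n)$.

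If $\M(n)$ is singular, we compute the greatest common divisor $g$ of this kernel directly from the input, and we set $k':=k$. If $\M(n)$ is nonsingular, we follow \cite{CY} and subtract one more atom $z$, so that $k':=k+1$. The kernel is then spanned by $g:=(\M')^{-1}\mathbf v(z)$, where $\mathbf v(z)$ is the vector of monomials at $z$.

In both cases we reach a functional $L'=L-\sum_{j\le k'}w_j\delta_{z_j}$ that has a flat measure and a singular moment matrix, and a recipe gives $g$. From now on $H$ refers to $L'$. We represent $H$ by the column space of the moment matrix of $L'$.

\medskip
\noindent\textit{Step 2: Recovery of the flat measure.} Take as parameters a chart $(a,b,a')$ as in Proposition \ref{pairs}. We obtain $L_0$, $X_0$ and $Y_0$ by solving linear systems. If $c=0$, then $X_0,Y_0$ are already the multiplication operators in this chart. So assume $c\ge1$.

To avoid naming all the roots $s_i$, let $\mathcal A:=\R[s]/(g^{\tp})$, with its monomial basis, and let $S$ be multiplication by $s$. Let $\pi:H\to\mathcal A$ be the surjection $p\mapsto p^{\tp}$. Let $\iota$ be a right inverse of $\pi$, and let $\pi^*:\mathcal A^*\to H$ and $\iota^*:H\to\mathcal A^*$ be the adjoints. Put
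\[
A=\pi Y_0\iota-S\pi X_0\iota,\qquad B=\iota^*[X_0,Y_0]\iota,\qquad \Omega=\pi\pi^*S^{\mathsf T}-S\pi\pi^*.
\]
The unknown is the real functional $\Delta(q):=\sum t_iq(s_i)$ on $\mathcal A$. It defines $T:\mathcal A\to\mathcal A^*$ by $(Tq)(q'):=\Delta(qq')$. In the coordinates $q(s_1),\dots,q(s_c)$ and their duals, these are exactly the matrices of Section 3. Thus $\mathbf S$ and $\mathbf H$ are available by a recipe, as operators on $\mathcal A\oplus\mathcal A^*$.

Let $i$ be the index from Lemma \ref{prop}, and let $\sigma:=s_i$. Put
\[
q_\sigma(s):=\frac{g^{\tp}(s)-g^{\tp}(\sigma)}{s-\sigma},
\]
and let $\mathrm{ev}_\sigma$ be evaluation at $\sigma$. Then $E_i$ is spanned by $(q_\sigma,0)$ and $(0,\mathrm{ev}_\sigma)$, and $v_i$ is proportional to $(q_\sigma,\theta\,\mathrm{ev}_\sigma)$ for some $\theta\in\C$. We take the real and imaginary parts of $\sigma$ and $\theta$ as parameters.

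For a matrix $V$ and a small parameter $u>0$, the linear equation
\[
\Gamma-u\,(\mathbf S\Gamma\mathbf S^\dagger+\mathbf H\Gamma\mathbf H^\dagger)=VV^\dagger
\]
has the unique solution $\Gamma=\sum_w u^{|w|}(wV)(wV)^\dagger$. Here $\dagger$ is the conjugate transpose, and $w$ runs over all words in $\mathbf S$ and $\mathbf H$. The range of $\Gamma$ is the invariant subspace generated by the columns of $V$. We thus obtain matrices $\Gamma_1$ and $\Gamma_2$ whose ranges are $\mathcal G(v_i)$ and $\mathcal G(E_i)$. By Lemma \ref{prop}, the system
\[
\begin{pmatrix}T&-1\end{pmatrix}\Gamma_1=0,\qquad \Gamma_2W=\begin{pmatrix}1\\T\end{pmatrix},
\]
which is linear in $\Delta$ and an auxiliary matrix $W$, is consistent and determines $\Delta$.

The multiplication operators in the chart are $X_0+\pi^*T\pi$ and $Y_0+\pi^*TS\pi$. Linear combinations of these and the identity give multiplication by $x_0/\ell$, $x_1/\ell$ and $x_2/\ell$. Dividing by the first of these gives the operators $X,Y$ of Lemma \ref{comm} in the original coordinates. We have used at most $3k+11$ real parameters.

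\medskip
\noindent\textit{Step 3: Decision.} Apply Lemma \ref{recipe} to obtain a list of candidates $(X,Y)$. For each candidate, ask whether there are parameter values at which it is defined and
\begin{itemize}
\item all $w_j\ge0$;
\item the moment matrix of $L'$ is positive semidefinite, of rank at most $r+k-k'$; and
\item $X,Y$ satisfy the conditions of Lemma \ref{comm} for $L'$.
\end{itemize}
Positivity and rank can be read from the characteristic polynomial. So each question is a system of polynomial equations and inequalities, of polynomial size and degree, in a fixed number of variables. Such a system can be decided, and an algebraic solution found, in polynomial time \cite{BPR}.

Any solution yields a representing measure with at most $r+k$ atoms, by Lemma \ref{comm}. Conversely, if such a measure exists, Steps 1 and 2 show that some system has a solution. \qed

\section{Proof of Theorem \ref{B}}

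We place the atoms near a grid, with weights of several sizes. The heaviest atoms absorb all moment conditions except those of a univariate problem that encodes \textsc{Subset Sum}. Grids were used for lower bounds on $N(\beta)$ in \cite{dDK}. The link between subset sums and univariate interpolation is familiar from Reed--Solomon decoding \cite{CM}.

\subsection{A univariate problem}\label{uni}
Let $a_0,a_1,\dots,a_m$ be positive integers, with $m\ge2$ and $a_0<a:=a_1+\cdots+a_m$. It is NP-complete to decide whether $a_0$ is the sum of a subfamily of $a_1,\dots,a_m$ \cite{Karp}. Put
\[
s_i:=3^i(a+1),\qquad s_i':=s_i+a_i,\qquad t:=a_0+\sum_{i=1}^m s_i,
\]
and let $\mathcal O:=\{s_i,s_i':1\le i\le m\}$. By the uniqueness of ternary expansions, an $m$-element set $U\subset\mathcal O$ with sum $t$ contains exactly one point of each pair. Such a set exists if and only if the instance is solvable.

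For $q=\sum_{j\le m}q_js^j$, put $\lambda(q):=q_{m-1}+tq_m$. For an $m$-element set $U$, put $q_U(s):=\prod_{s'\in U}(s-s')$ and let $\Sigma U$ be the sum of $U$. Then
\begin{equation}\label{dd}
\lambda(q_U)=t-\Sigma U,\qquad \sum_{s\in U}\frac{q(s)}{q_U'(s)}=q_{m-1}+(\Sigma U)q_m .
\end{equation}

The points $2s_1,\dots,2s_{m-1}$ separate the pairs. Let $P$ be the monic polynomial with these roots, and let $\mathcal S$ be the union of $\mathcal O$ and these roots. If $U$ contains one point of each pair, then $c^U_s:=1/(P(s)q_U'(s))$ is positive for $s\in U$. Put $c^U_s:=0$ on $\mathcal O\setminus U$. Let $b$ be the convex combination of $c^{\{s_i\}}$ and $c^{\{s_i'\}}$ with coefficients $1-a_0/a$ and $a_0/a$. Then $b>0$, and by \eqref{dd},
\begin{equation}\label{b}
\sum_{s\in\mathcal O}b_sP(s)q(s)=\lambda(q)\qquad(\deg q\le m).
\end{equation}

If $\Sigma U=t$, then $c^U$ also satisfies \eqref{b}. In that case, by interpolation at the roots of $P$, the vector $c^U-b$ extends to a vector $u$ on $\mathcal S$ with
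\begin{equation}\label{u}
\sum_{s\in\mathcal S}u_ss^j=0\qquad(0\le j\le2m-1).
\end{equation}

\subsection{The moment sequence}
We may assume $\varepsilon\le1$. Put
\[
d:=(50m)^{\lceil1/\varepsilon\rceil},\qquad n:=d(3m-1),\qquad \kappa:=2dm-2,\qquad J:=d(m-1).
\]
We use two small numbers $\eta$ and $\tau$, chosen in this order. The letter $C_0$ denotes quantities bounded by $2^{\mathrm{poly}}$ independently of $\eta$ and $\tau$, where ``poly'' is a fixed polynomial in $d$ and the length of the instance. The letter $C$, and the constants in $O(\cdot)$, are bounded by $2^{\mathrm{poly}}$ independently of $\tau$. We take $\eta$ and $\tau$ to be powers of $2$, with polynomial exponents, so small that the finitely many quantities $C_0\eta$ and $C\tau^{1/2}$ below are less than $1/4$.

Put $R(y):=\eta^{-1}\prod_{j=1}^d(y-j)$, and
\[
F(x):=\prod_{i=1}^n(x-i),\qquad G(y):=\prod_{s\in\mathcal S}(R(y)-s).
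\]
For $s\in\mathcal S$ and $1\le j\le d$, the equation $R(y)=s$ has one root within $C_0\eta$ of $j$. We say that this root has \textit{label} $s$ and belongs to \textit{branch} $j$. So $G$ has $n$ real roots, at mutual distances at least $1/C$. We call the $n^2$ common zeros of $F$ and $G$ \textit{sites}.

Write $F=\Pi f$, where $\Pi:=\prod_{i\le\kappa}(x-i)$, and put $\omega_i:=1/(\Pi'(i)f(i)^2)$ for $i\le\kappa$. The $J$ columns $x=\kappa,\kappa-2,\dots,\kappa-2J+2$ are called \textit{active}; on them $\omega_i>0$. Give each site $z=(i,y)$, with label $s$, a weight $w_z$ as follows:
\begin{itemize}
\item if $i>\kappa$, the site is \textit{heavy}, and $w_z:=1$;
\item if column $i$ is active and $s\in\mathcal O$, the site is \textit{optional}, and $w_z:=\tau^4\omega_ib_s$;
\item every other site is \textit{medium}, and $w_z:=\tau^3$.
\end{itemize}
Add atoms of weight $\tau^6$ at the three \textit{extra} points $(-1,0)$, $(0,0)$ and $(1,0)$. Call the resulting measure $\mu_0$, and let $\beta^{(2n)}$ be its moments. The weights depend only on the column and the label, so $\beta$ is rational. Newton's identities compute it in polynomial time.

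A \textit{cell} consists of the $2m$ optional sites in one active column and one branch. There are $dJ$ cells. Put $N_0:=n^2-mdJ$. We shall prove that
\begin{equation}\label{gap}
\begin{aligned}
N(\beta)&\le N_0+3&&\text{if the instance is solvable,}\\
N(\beta)&\ge N_0+dJ&&\text{if it is not.}
\end{aligned}
\end{equation}
Since $dJ\ge n^2/(18m)$ and $n^\varepsilon\ge50m$, the gap exceeds $2n^{2-\varepsilon}$.

\begin{lemma}\label{nondeg}
Let $U\subset\mathcal O$ have $m$ elements. Let $Z_U$ consist of all sites except the optional ones whose label is not in $U$. If $p\in\PP_{2n}$ vanishes with its gradient on $Z_U$, and vanishes at the extra points, then $p=0$.
\end{lemma}

\begin{proof}
Factor $F=F_1F_2$ and $G=G_1G_2$ so that the omitted sites are the common zeros of $F_2$ and $G_2$. Then $\deg F_2=J$ and $\deg G_2=dm$. Hence
\[
\deg F_1=2dm>\deg F_2+\deg G_2,\qquad \deg G_1>\deg F_2 .
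\]
Division by $F$ and $G$ gives $p=p_0+Fp_1+Gp_2+Q(F,G)$. Here $Q$ is a quadratic form, each $p_j$ has degree less than $n$ in each variable, and $p_1,p_2\in\PP_n$.

The columns $F_1=0$ and the rows $G_1=0$ each contain $n$ points of $Z_U$. The values of $p$ and its derivatives along these lines give
\[
p_0=F_1G_1q,\qquad p_1=G_1q_1,\qquad p_2=F_1q_2 .
\]
At the points $F_1=G_2=0$, the condition $\partial_xp=0$ says that $q+F_2q_1=0$. This polynomial has degree less than $\deg G_2$ in $y$, so it is divisible by $F_1$. Its total degree is at most $\deg F_2+\deg G_2$, so it is zero. Since $\deg_xq<\deg F_2$, we get $q=q_1=0$.

At the points $F_2=G_1=0$, the condition $\partial_yp=0$ now says that $q_2=0$. Since $\deg q_2\le\deg F_2<\deg G_1$, it follows that $F_2$ divides $q_2$. But $\deg_xq_2<\deg F_2$, so $q_2=0$.

Thus $p=Q(F,G)$. The ratio $F/G$ takes three different values at the extra points, and hence $Q=0$.
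\end{proof}

By the lemma, the map from weights and positions to moments has a surjective derivative at $\mu_0$. So $\beta$ is an interior point of the moment cone. Applying the lemma to squares shows that $\M(n)>0$.

\subsection{Solvable instances}
Let $\Sigma U=t$, and let $u$ be as in \eqref{u}. Define the signed measure
\[
\nu_1:=\sum_{i\le\kappa}\ \sum_{G(y)=0}\omega_i\,u_{R(y)}\,\delta_{(i,y)} .
\]
We claim that $\nu_1$ annihilates every $p\in\PP_{2n}$ that vanishes with its gradient at the heavy sites. Let $p_0$ be the remainder of $p$ modulo $G$. Both $p_0$ and $\partial_xp_0$ vanish on every heavy column, so $p_0=f^2q$ with $q\in\PP_{2\kappa}$. For $q=x^jy^l$ we have
\[
\int f^2q\,d\nu_1=\Big(\sum_{i\le\kappa}\frac{i^j}{\Pi'(i)}\Big)\Big(\sum_{s\in\mathcal S}u_s\sum_{R(y)=s}y^l\Big).
\]
The first factor vanishes if $j\le\kappa-2$. Otherwise $l\le2dm-1$. The innermost sum is then a polynomial in $s$ of degree at most $l/d<2m$, so the second factor vanishes by \eqref{u}. This proves the claim.

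By duality there are $\alpha_z\in\R$ and $\mathbf v_z\in\R^2$ such that
\[
\int p\,d\nu_1+\sum_{z\text{ heavy}}\big(\alpha_zp(z)+\mathbf v_z\cdot\nabla p(z)\big)=0\qquad(p\in\PP_{2n}).
\]
They can be chosen of size at most $C$. Indeed, let $\mathbf A$ be the linear map $(\alpha,\mathbf v)\mapsto\sum(\alpha_z\delta_z+\mathbf v_z\cdot\nabla_z)$, in the monomial basis. The entries of $\mathbf A\mathbf A^{\mathsf T}$ are sums over whole fibers $R(y)=s$, so they are rational numbers of polynomial length. The product of the nonzero eigenvalues is, up to sign, a coefficient of the characteristic polynomial. Hence every nonzero eigenvalue is at least $1/C$.

Form $\mu_0+\tau^4\nu_1$, and replace each heavy atom $\delta_z$ by $(1+\tau^4\alpha_z)\delta_{z+\tau^4\mathbf v_z}$. The optional weights become $\tau^4\omega_ic^U_s$. We obtain a positive measure $\mu_1$ with $N_0+3$ atoms and moments $\beta+O(\tau^8)$. Its atoms are the extra points and, up to $O(\tau^4)$, the points of $Z_U$. The latter have weights $w_z'\ge\tau^4/C$.

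It remains to remove the error. Change each weight of $\mu_1$ by $\alpha_z'$, and move each atom near $Z_U$ by $\mathbf v_z'/w_z'$. Let $\Phi(\alpha',\mathbf v')$ be the resulting moments. Let $\mathbf A'$ be the analogue of $\mathbf A$ that uses values and gradients on $Z_U$ and values at the extra points. It is surjective by Lemma \ref{nondeg}. The rationality argument above gives it a right inverse of norm at most $C$.

On the ball of radius $\tau^7$, all weights stay positive and $D\Phi=\mathbf A'+O(\tau^3)$. By the contraction principle, $\Phi$ attains every value within $\tau^7/C$ of $\Phi(0)$. In particular it attains $\beta$. This proves the first line of \eqref{gap}.

\subsection{Unsolvable instances}
Let $\nu$ be any representing measure, and put $E:=F^2+G^2$. Then $\int E\,d\nu=\int E\,d\mu_0=O(\tau^6)$. Surround the sites by disjoint squares of side $1/C$, and let $\nu_z$ be the mass of the square at $z$. On that square we have $|\zeta-z|^2\le CE(\zeta)$. Outside all the squares we have $(1+|\zeta|)^{2n}\le CE(\zeta)$. All test polynomials below have coefficients of size at most $C$.

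Testing with the Lagrange polynomial of a heavy site $z$, which has degree $2n-2$, and using the Cauchy--Schwarz inequality, we get $\nu_z=1+O(\tau^3)>0$.

Testing with $f^2$ shows that the other squares have total mass $O(\tau^3)$. Now test with $f^2q$, where $q\in\PP_{2\kappa}$. The heavy squares contribute $O(\tau^6)$, because $f^2$ vanishes there to second order. On the other squares, replacing the integrand by its value at the site costs $O((\tau^3\tau^6)^{1/2})$. Therefore
\begin{equation}\label{test}
\sum_{z\text{ not heavy}}(\nu_z-w_z)\,(f^2q)(z)=O(\tau^{9/2}).
\end{equation}
A Lagrange polynomial in $x$ of degree $\kappa-1$ isolates any one column $i\le\kappa$. Hence
\begin{equation}\label{col}
\sum_{G(y)=0}(\nu_{(i,y)}-w_{(i,y)})\,h(y)=O(\tau^{9/2})\qquad(\deg h\le2dm-1).
\end{equation}

Fix an active column $i$, and put $\gamma_y:=\nu_{(i,y)}/(\tau^4\omega_i)$ at its optional sites. Take $h=P(R)^2$ in \eqref{col}. By \eqref{b}, we get $\sum\gamma_yP(R(y))^2=d+O(\tau^{1/2})$. Since $|P|\ge1$ on $\mathcal O$, it follows that $\sum\gamma_y\le d+1$. So $\nu_z-w_z=O(\tau^4)$ at every optional site.

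The same estimate holds at the medium sites. In an active column, apply \eqref{col} to the Lagrange polynomials of its $J$ medium sites. For the remaining medium sites, apply \eqref{test} to the Lagrange polynomials of the $(\kappa-J)\times n$ grid that they form. These have degree $\kappa-J+n-2=2\kappa$, and the terms from active columns are $O(\tau^4)$. Thus $\nu_z=\tau^3+O(\tau^4)>0$ at every medium site.

Finally, suppose that in the cell of column $i$ and branch $j$, at most $m$ squares carry mass. Choose an $m$-element set $U\subset\mathcal O$ containing their labels. Let $\ell_j$ be the Lagrange polynomial of $j$ for the nodes $1,\dots,d$, and take
\[
h:=\ell_j\cdot P(R)\cdot q_U(R)
\]
in \eqref{col}. This polynomial has degree $2dm-1$. It vanishes at the medium sites of the column, and at those sites of the cell that carry mass. On branch $j'$, the value of $\ell_j$ is within $C_0\eta$ of $\delta_{jj'}$. Using $\sum\gamma_y\le d+1$, \eqref{b} and \eqref{dd}, we obtain
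\[
|t-\Sigma U|=\Big|\sum_{s\in\mathcal O}b_sP(s)q_U(s)\Big|\le C_0\eta+C\tau^{1/2}<1 .
\]
So $\Sigma U=t$, and the instance is solvable.

For an unsolvable instance, therefore, at least $m+1$ squares in every cell carry mass, as do all heavy and medium squares. This proves the second line of \eqref{gap}, and the theorem. \qed

\section{Proof of Theorem \ref{C}}

By apolarity, the Waring rank of a ternary form of degree $D$ is the least number of points of $\C P^2$ whose evaluations span the corresponding functional on forms of degree $D$. We use two standard facts.
\begin{itemize}
\item[(a)] Evaluations at $j+1$ or fewer points are independent in degree $j$.
\item[(b)] If a functional on binary forms of degree $D$ has a minimal apolar form of degree $j\le(D+1)/2$ with a multiple root, then its rank is $D+2-j$ \cite{CS}.
\end{itemize}

Keep $\mathcal O$, $t$ and $\lambda$ from Section \ref{uni}. Put $D:=50m^3$, $e:=20m^2$ and $\rho:=(D-e)/2$. For $p=\sum_jp_j(x)y^j\in\PP_D$, define
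\[
L(p):=\sum_{s\in\mathcal O}\sum_{i=1}^{\rho}p(s,i)+\lambda(p_{D-m}).
\]
We show that $L$ has rank at most $mD=2m\rho+me$ if and only if the instance is solvable.

Suppose that $\Sigma U=t$. By \eqref{dd}, $\lambda$ is a combination of evaluations at $U$ with nonzero coefficients. So $L$ is a sum of functionals on the $2m$ lines $x=s$. For $s\notin U$, the summand has rank $\rho$. For $s\in U$, its minimal apolar form has $\rho$ simple roots and a root of order $m+1$ at infinity. By (b), its rank is at most $\rho+e$. The total is at most $mD$.

Conversely, suppose that $L$ is a combination, with nonzero coefficients, of evaluations at a set $Z$ with $|Z|\le mD$. Let $Z_s$ be the set of finite points of $Z$ on the line $x=s$. Let $Z'$ be the set of points of $Z$ on none of the $2m$ projective lines. Put $\Pi_s:=\prod_{s'\in\mathcal O\setminus\{s\}}(x-s')$. The term $\lambda(p_{D-m})$ vanishes on all multiples of $\Pi_s$.

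Suppose that $Z'\neq\emptyset$. Testing with multiples of $(x-s)\Pi_s$, and using (a), gives $|Z'|\ge D-2m+2$. By counting dimensions, some nonzero form $Q$ of degree at most $10m^2$ vanishes on $Z'$. After removing factors, we may assume that $Q$ vanishes identically on none of the lines. Test with multiples of $\Pi_sQ$. Since $2\rho\le D-2m+1-10m^2$, fact (a) gives $|Z_s|\ge\rho-10m^2$ for each $s$. Then
\[
|Z|\ge2m(\rho-10m^2)+D-2m+2>mD,
\]
a contradiction. So $Z'=\emptyset$.

Let $\Delta_s$ be the part of the decomposition on $Z_s$, minus $\sum_{i\le\rho}\delta_{(s,i)}$. Testing with multiples of $\Pi_s$ shows that $\Delta_s$ annihilates the polynomials in $y$ of degree at most $D-2m+1$. By (a), either $\Delta_s=0$ and $|Z_s|=\rho$, or $|Z_s|\ge\rho+e-2m+3$. Since $(m+1)(e-2m+3)>me$, at most $m$ of the $\Delta_s$ are nonzero. Choose an $m$-element set $U\subset\mathcal O$ containing their indices. Testing with $q_U(x)y^{D-m}$ gives $\lambda(q_U)=0$. By \eqref{dd}, $\Sigma U=t$, and the instance is solvable. \qed

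\end{document}
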